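# The complexity of nonnegative matrix factorization under the sufficiently scattered condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sufficiently scattered condition (SSC) is the standard hypothesis under which a nonnegative matrix factorization is identifiable without pure samples. We settle whether it also makes the factors efficiently computable. It does not unless P = NP: recovery is NP-hard, and W[1]-hard in the rank $r$, even when the SSC is promised. On the other hand, under the expanded SSC with margin $q$ bounded away from 1, we recover the factors exactly in randomized time $2^{O(r/q^2)}$ times a polynomial. In the usual parametrization, the SSC means $p<\sqrt{r-1}$, and we obtain polynomial time for all $p\le\sqrt{r-r/\log r}$. The exponent $r/q^2$ is optimal in the separation-oracle model.

## 1. Introduction

Write $\mathbf 1$ for the all-ones vector, $e_i$ for the standard basis vectors, $|\cdot|$ for the Euclidean norm, and $B$ for its unit ball.

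We are given a rational matrix $X$, encoded in $L$ bits, with
$$X=WH,\qquad W\in\mathbb R^{m\times r},\quad \operatorname{rank}W=r\ge3,\qquad H\in\mathbb R_+^{r\times n},\quad \mathbf 1^TH=\mathbf 1^T .$$
*Recovery* means finding $W$ and $H$ up to a permutation of the $r$ components.

The matrix $H$ satisfies the **SSC** [1] if $H^Ty\ge0$ implies $|y|\le\mathbf 1^Ty$, with equality only for multiples of the $e_i$. For $1\le p<\sqrt{r-1}$, it satisfies the **expanded SSC** [3, 4] if
$$\mathcal C_p:=\{x\ge0:\mathbf 1^Tx\ge p|x|\}\subseteq\operatorname{cone}(H).$$
We then say that $H$ has **margin** $q=\sqrt{r-p^2}$. The SSC holds exactly when $H$ has some margin $q>1$ [4]. The case $p=1$ is *separability*, in which every $e_i$ is a column of $H$.

### Previous results

- **Identifiability.** Under the SSC, the columns of $W$ are the vertices of the unique minimum-volume simplex enclosing the data [2, 3]. Barbarino, Gillis and Saha [4] proved that this global optimum is robust to noise when $q>1$.
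- **Algorithms.** Separable instances are solvable in polynomial time [5]. For general $q>1$, Lin et al. [6] recover the factors from the maximum-volume ellipsoid inscribed in the data hull. They first enumerate the facets of the hull, which can number $n^{\Theta(r)}$. The dual volume formulation of [7] is nonconvex. Other polynomial-time algorithms use different assumptions, such as subset-separability [8] or uniform sampling [9].
- **Hardness.** Without the SSC promise, exact factorization and the minimum enclosing simplex problem are NP-hard [10, 11]. Checking the SSC is also hard [1, 12]. None of this implies that recovery is hard when the SSC holds.

The survey [13] lists the solvability of SSC-based formulations as an open problem. To my knowledge, no hardness result under the promise was known, and scattering alone was known to give polynomial time only at or near $p=1$.

### New results

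**Theorem 1.** Recovery under the SSC is NP-hard under deterministic reductions, and W[1]-hard with parameter $r$. Under the Exponential Time Hypothesis (ETH), it cannot be done in time $f(r)L^{o(r)}$ for any computable $f$. These statements hold even if $W$ is positive and column-stochastic, and only one column of $W$ is requested, to inverse-polynomial accuracy.

Thus minimum-volume factorization is NP-hard even on the instances covered by its identifiability theorem. Under ETH, the exponent of facet enumeration is optimal up to a constant.

**Theorem 2.** Fix $q_0>1$. There is a randomized algorithm that, given $X$ and $q\ge q_0$ such that $H$ has margin $q$, recovers $W$ and $H$ exactly with probability at least $0.9$. It runs in time $2^{O(r/q^2)}L^{O(1)}$, with constants depending only on $q_0$. In particular, it runs in polynomial time for $p\le\sqrt{r-r/\log r}$.

**Theorem 3.** Let $r\ge50$ and $1<q\le\sqrt{r/2}$. Consider real instances in which $H$ has margin $q$ and $W$ is orthogonal with $W\mathbf 1=\mathbf 1$. Suppose an algorithm accesses $\operatorname{cone}(X)$ through a separation oracle, and on every such instance outputs, with probability at least $1/2$, a unit vector within distance $1/2$ of a column of $W$. Then it needs at least $\frac1{4r}\exp\frac{r-1}{8q^2}$ queries.

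Section 5 shows that the polynomial regime contains data sets of polynomial size in which no sample is close to pure.

### The idea

The sampling stage of our algorithm resembles the method of Jin et al. [14], who observe that exactly pure samples are unnecessary. It suffices that the sampling process has positive probability near each vertex ("probabilistic separability"), and volume maximization inside the sample hull then identifies the vertices. Their scalable implementation whitens the data and takes extreme points in random directions.

Under the SSC, the data may avoid all the vertices. But the facet normals of the hidden simplex are extreme rays of the *dual* cone. We sample these rays by solving random linear programs. This needs the right centre and whitening, which we obtain by maximizing the volume of an ellipsoid inside the hull. The main new tool is a convex certificate that an ellipsoid lies in the hull, which requires no list of facets.

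For hardness, we hide a maximum-volume simplex in the dual polytope, so that each of its vertices encodes a clique.

## 2. Proof of Theorem 1

We reduce from Clique. It is NP-hard and W[1]-hard, and under ETH it has no $f(k)M^{o(k)}$ algorithm on $M$-vertex graphs [15]. Encoding graph vertices as corners of polygons follows Knauer, König and Werner [16]. To enforce the SSC, we add a ternary code and a lexicographic perturbation.

Add universal vertices, increasing the clique size $k$ by at most a constant factor, so that $r:=2k+1=3^\ell$ with $\ell\ge2$. Then add a disjoint $k$-clique. Number the vertices $1,\dots,M$, with the new clique first.

An *ordered clique* is a $k$-tuple of pairwise adjacent vertices. Let $v^*$ be the lexicographically greatest one. The original instance is positive exactly when $v_1^*>k$.

### The polytope

Identify $\mathbb R^2$ with $\mathbb C$, so that $\langle z,z'\rangle=\operatorname{Re}(z\overline{z'})$. Let $\omega$ be a primitive cube root of unity, and put
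$$\gamma=\frac1{(M+1)^2},\qquad \varepsilon=\frac{\gamma^4}{1000kM},\qquad \zeta_v=\frac{v+1+\omega}{v+1+\bar\omega}.$$
For $i=1,\dots,k$, define the set of *labels*
$$T_i=\{(1+v\varepsilon^i)\,\zeta_v\,\omega^\phi:\ 1\le v\le M,\ \phi\in\mathbb F_3\}.$$
We call $v$ the vertex of a label and $\phi$ its phase.

The $\zeta_v$ lie on an arc of the unit circle of length $\pi/3$, and for $u\neq v$,
$$|\zeta_u-\zeta_v|=\frac{\sqrt3\,|u-v|}{|u+1+\omega|\,|v+1+\omega|}\ge\sqrt3\,\gamma .$$
Hence distinct labels $z,z'\in T_i$ satisfy
$$|z-z'|\ge\gamma,\qquad 1\le|z|^2\le1+3M\varepsilon\le1+\gamma^2/4. \tag{1}$$

Choose representatives $x_1,\dots,x_k$ of the pairs $\{x,-x\}$ in $\mathbb F_3^\ell\setminus\{0\}$. Call a partial labelling $(z_i)_{i\in I}$ *forbidden* in either of two cases:

- $|I|=2$ and its two vertices are equal or nonadjacent;
- $|I|=3$ and no $a\in\mathbb F_3^\ell$ has $\phi_i=a\cdot x_i$ for all $i\in I$.

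A full labelling has no forbidden part exactly when its vertices form an ordered clique and its phases are $(a\cdot x_i)_i$ for some $a$. For the phases, define $F(0)=0$ and $F(\pm x_i)=\pm\phi_i$. The triple conditions make $F$ additive on linearly independent pairs, and oddness makes it additive on dependent pairs. So $F$ is linear.

Let $P\subset\mathbb C^k$ consist of those $y\in\prod_i\operatorname{conv}T_i$ that satisfy
$$\sum_{i\in I}\bigl(|z_i|^2-\langle z_i,y_i\rangle\bigr)\ge\gamma^2/4\qquad\text{for every forbidden }(z_i)_{i\in I}. \tag{2}$$
If $y_i$ is a label, its summand equals $\frac12(|z_i-y_i|^2+|z_i|^2-|y_i|^2)$. This is zero for $y_i=z_i$, and at least $3\gamma^2/8$ otherwise. So $P$ contains every full labelling with no forbidden part.

In particular, with $\mu_i=1+v_i^*\varepsilon^i$, it contains the $r$ points
$$y^a=(\mu_i\zeta_{v_i^*}\omega^{a\cdot x_i})_{i\le k},\qquad a\in\mathbb F_3^\ell .$$
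Define the inner product $[y,y']=\sum_i\langle y_i,y_i'\rangle/\mu_i^2$. Then
$$[y^a,y^{a'}]=\frac12\sum_{x\ne0}\omega^{(a-a')\cdot x}=\begin{cases}k&a=a',\\-1/2&a\ne a'.\end{cases} \tag{3}$$
So the $y^a$ sum to zero and form a full-dimensional simplex.

**Lemma 4.** Every $y\in P$ has $[y,y]\le k$, with equality only at the points $y^a$.

*Proof.* Write $y_i=\sum_{z\in T_i}\lambda_zz$ as a convex combination. Let $z_i$ be a label of greatest weight, and let that weight be $1-\beta_i$. Since $1-\sum_z\lambda_z^2\ge\beta_i$, (1) gives
$$|y_i|^2=\sum_z\lambda_z|z|^2-\frac12\sum_{z,z'}\lambda_z\lambda_{z'}|z-z'|^2\le|z_i|^2-\frac{\beta_i\gamma^2}4 .$$
Putting $\beta=\sum_i\beta_i$, we get
$$[y,y]\le\sum_i\frac{|z_i|^2}{\mu_i^2}-\frac{\beta\gamma^2}8. \tag{4}$$

Suppose $(z_i)_i$ has a forbidden part. Each summand in its inequality (2) is at most $4\beta_i$, so $\beta\ge\gamma^2/16$. Then $[y,y]\le k+3kM\varepsilon-\gamma^4/128<k$.

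Otherwise the labels describe an ordered clique $v$. If $v\ne v^*$, let $i$ be the first position where they differ, so $v_i<v_i^*$. In the sum in (4), the earlier terms equal 1, term $i$ is at most $1-\varepsilon^i/2$, and each later term is at most $1+3M\varepsilon^{i+1}$. The sum is therefore less than $k$.

If $v=v^*$, then $(z_i)_i=y^a$ for some $a$, and the sum equals $k$. Equality in the lemma then forces $\beta=0$, so $y=y^a$. ∎

### The factorization

Since $0$ is interior to $P$, we can normalize the defining inequalities to obtain
$$P=\{y:\langle b_j,y\rangle\le1,\ j=1,\dots,n\},\qquad n=O(k^3M^3).$$
The $b_j$ have rational coordinates in the basis $(1,\omega)$ of each factor. They are computable in polynomial time without knowing $v^*$.

Define
$$H_{aj}=\frac{1-\langle b_j,y^a\rangle}{r},\qquad u^a=(-2y_i^a/\mu_i^2)_{i\le k}.$$
Then $H\ge0$ and its columns sum to 1. By (3), $\langle u^a,y^{a'}\rangle$ equals $1-r$ if $a=a'$, and $1$ otherwise. Taking inner products with every $y^{a'}$ shows that $b_j=\sum_aH_{aj}u^a$.

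*The matrix $H$ satisfies the SSC.* Let $H^T\lambda\ge0$ and put $y=\sum_a\lambda_ay^a$. Then $\langle b_j,y\rangle\le\mathbf 1^T\lambda$ for all $j$. If $\mathbf 1^T\lambda\le0$, boundedness of $P$ forces $y=0$, hence $\mathbf 1^T\lambda=0$, hence $\lambda=0$. Otherwise, scale so that $\mathbf 1^T\lambda=1$. Then $y\in P$, and (3) gives
$$[y,y]=(k+\tfrac12)|\lambda|^2-\tfrac12 .$$
By Lemma 4, $|\lambda|\le1$, with equality only if $\lambda$ is a standard basis vector.

Finally, let $\xi\in\mathbb R^{2k}$ be the coordinates of $u\in\mathbb C^k$ in the bases $(1,\omega)$. Define the injective affine map
$$\iota(u)=\frac{\mathbf 1}{r}+\frac{1}{10r^2}\Bigl(\xi,\,-\sum_l\xi_l\Bigr)\in\mathbb R^r .$$
The reduction outputs the matrix $X$ with columns $\iota(b_j)$. Then $X=WH$, where $W$ has columns $\iota(u^a)$. The $u^a$ are affinely independent, and their coordinates are less than 3 in absolute value. So $W$ is invertible, positive and column-stochastic.

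The first block of any $u^a$ has the form $-2\zeta_v\omega^\phi/(1+v\varepsilon)$ with $v=v_1^*$. Points of this form are at least $2\gamma$ apart. Hence any column of $W$, known to within $\gamma/(20r^2)$, determines $v_1^*$. The reduction takes polynomial time and $r=2k+1$, so all three hardness statements follow. ∎

## 3. Proof of Theorem 2

### 3.1 Setup

Keeping $r$ independent rows of $X$, we may assume that $W$ is square. We analyse the algorithm in the *true coordinates*, obtained by applying $W^{-1}$. There the data cone is $K=\operatorname{cone}(H)$, with dual cone $K^*$. The functional $x\mapsto\mathbf 1^Tx$ is known to the algorithm, because it is the unique linear functional equal to 1 on all data points.

Only one ingredient depends on coordinates: a matrix variable will be required to be symmetric positive definite in the input coordinates. In true coordinates it ranges over a convex set $\mathcal A$ on which $\log|\det|$ is concave. By polar decomposition, for every invertible $D$ there is an orthogonal $O$ with $DO\in\mathcal A$.

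A point of $\mathbf 1+qB$ makes an angle of at most $\arcsin(q/\sqrt r)$ with $\mathbf 1$. So the margin assumption gives
$$\mathbb R_+^r\cap(\mathbf 1+qB)\subseteq K\subseteq\mathbb R_+^r,\qquad\text{and in particular}\quad \mathbf 1+B\subseteq K. \tag{5}$$

Call a pair $(c,A)$ *inscribed* if $A$ is invertible, $\mathbf 1^Tc=r$, and $c+AB\subseteq K$. The last condition means that $|A^Ty|\le c\cdot y$ for all $y\in K^*$. Put
$$\delta(A)=-\log|\det A|,\qquad \psi(\lambda)=\lambda-1-\log\lambda\ge0 .$$
The next lemma is a quantitative form of the inscribed-ellipsoid principle of [6].

**Lemma 5.** Let $(c,A)$ be inscribed and let $\delta=\delta(A)$. Let $S=(AA^T)^{1/2}$ have eigenvalues $\lambda_i$. Then $\operatorname{tr}S\le r$ and $\sum_i\psi(\lambda_i)\le\delta$. If $\delta\le1/4$, then $\|S-I\|_F\le2\sqrt\delta$ and $|c-\mathbf 1|\le3\sqrt\delta$.

*Proof.* Since $e_i\in K^*$, we have $S_{ii}\le|Se_i|=|A^Te_i|\le c_i$. Hence $\operatorname{tr}S\le r$, and $\sum_i\psi(\lambda_i)=\operatorname{tr}S-r+\delta\le\delta$.

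If $\delta\le1/4$, every $\lambda_i$ lies in $(0,2]$, where $\psi(\lambda)\ge(\lambda-1)^2/4$. This bounds $\|S-I\|_F$. The numbers $c_i-S_{ii}$ are nonnegative and sum to $r-\operatorname{tr}S\le\delta$. So $|c-\mathbf 1|\le2\sqrt\delta+\delta$. ∎

**Starting pair.** Choose $r$ independent data columns $X_I=WH_I$. Then $(H_I\mathbf 1,H_I)$ is inscribed. Since $\mathbf 1$ and $\mathbf 1+e_i$ lie in $K$, we have $|We_i|\le(2r+1)\max_j|X_j|$. Also $W^{-1}=H_IX_I^{-1}$. Thus $\|W\|,\|W^{-1}\|\le2^{L^{O(1)}}$, and $\delta(H_I)\le L^{O(1)}$.

**Parameters.** Put
$$s=q-1,\quad s_0=\min(q_0-1,1),\quad \varepsilon=\frac{s_0}{100},\quad \eta=\frac{\varepsilon^2}{100r},\quad t^2=C_0\Bigl(\frac r{q^2}+\log r\Bigr).$$
Here $C_0$ is sufficiently large in terms of $q_0$. Implied constants in the probability estimates do not depend on $C_0$. Since $s\ge(1-1/q_0)q$, we may assume that $\sqrt r/t\le s/8$.

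For $z\sim N(0,t^{-2}I_r)$ and $h\ge 0$, Gaussian concentration gives
$$\Pr\bigl(|z|>\sqrt r/t+h\bigr)\le e^{-t^2h^2/2}. \tag{6}$$
For a scalar $u\sim N(0,t^{-2})$, define
$$\alpha=\mathbb E(u-1)_+,\qquad \kappa=\mathbb E(u-1)_+^2,\qquad \theta=\frac\kappa{\alpha+\kappa}.$$
Standard Gaussian tail estimates give $\alpha=\Theta(t^{-3}e^{-t^2/2})$ and $\kappa=\Theta(t^{-5}e^{-t^2/2})$. Hence $\theta=O(t^{-2})$, and we may assume that $\theta\le1/10$.

**Lemma 6.** For every $\sigma>0$, we have $\mathbb E(\sigma u-1)_+^2\le\kappa\sigma^{2/\theta}$.

*Proof.* Let $F(x)=\log\mathbb E(e^xu-1)_+^2$. Up to a constant factor,
$$e^{F(x)}=\int_{\mathbb R}(e^{x+h}-1)_+^2\exp\bigl(h-t^2e^{2h}/2\bigr)\,dh .$$
The integrand is jointly log-concave, so $F$ is concave by Prékopa's theorem that marginals of log-concave functions are log-concave. Also $F'(0)=2\mathbb E[u(u-1)_+]/\kappa=2/\theta$. The claim is the tangent-line bound at 0. ∎

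### 3.2 Stage 1: finding the centre and the whitening

We perform $R=L^{O(1)}$ rounds. A round starts from an inscribed pair $(c_0,A_0)$. It draws fresh independent samples $z_1,\dots,z_N\sim N(0,t^{-2}I)$, where $N=\lceil R^2e^{C_1t^2}\rceil$ and $C_1$ is a large constant. Write $\operatorname{avg}$ for the average over $j\le N$.

The round solves the following convex program:
$$
\begin{aligned}
\text{maximize }&\log|\det A|\quad\text{over }A\in\mathcal A,\ c\in K,\ w_j\in\mathbb R^r,\ g_j\in K,\\
\text{subject to }&\mathbf 1^Tc=r,\qquad c+Az_j+A_0w_j+g_j\in K\quad(j\le N),\\
&\operatorname{avg}w_jw_j^T\preceq(1+\eta)\kappa I,\qquad \operatorname{avg}\mathbf 1^Tg_j\le\eta\kappa .
\end{aligned}\tag{7}
$$
In words, we seek the largest Gaussian cloud that small corrections can move into $K$. From a solution, the round computes
$$b=\alpha c+\kappa c_0+\operatorname{avg}g_j,\qquad c^+=\frac{rb}{\mathbf 1^Tb},\qquad A^+=(1-4\eta)A,$$
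and passes $(c^+,A^+)$ to the next round.

**Lemma 7 (certificate).** With probability at least $1-1/(100R)$, every feasible point of (7) makes $(c^+,(1-3\eta)A)$ inscribed.

*Proof.* Let $f(u)=\min\{(u-1)_+,1\}$. We first claim that, with the stated probability, all unit vectors $a$ satisfy
$$|\operatorname{avg}f(a\cdot z_j)-\alpha|\le\eta\kappa,\qquad |\operatorname{avg}f(a\cdot z_j)^2-\kappa|\le\eta\kappa. \tag{8}$$
Truncating at 1 changes each expectation by $O(e^{-2t^2})\le\eta\kappa/4$. Both functions take values in $[0,1]$ and have half-spaces as superlevel sets. By the Vapnik–Chervonenkis bound, the expected maximal discrepancy of the sample over half-spaces is $O(\sqrt{r/N})$. Since $r$ and $1/(\eta\kappa)$ are $e^{O(t^2)}$, Markov's inequality proves (8), with room to spare.

Now take a feasible point and a nonzero $y\in K^*$. Put $\rho=|A^Ty|$, $a=-A^Ty/\rho$ and $u_j=a\cdot z_j$. Feasibility gives
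$$\rho u_j\le c\cdot y+(A_0^Ty)\cdot w_j+g_j\cdot y .$$
Multiply by $f(u_j)$ and average. On the left, use $uf(u)\ge f(u)+f(u)^2$. By Cauchy–Schwarz, the middle term on the right contributes at most
$$(1+\eta)\kappa|A_0^Ty|\le(1+\eta)\kappa\,c_0\cdot y .$$
Using (8), $\kappa\le\alpha$, $c\cdot y\ge0$ and $g_j\cdot y\ge0$, we obtain
$$(1-\eta)(\alpha+\kappa)\rho\le(1+\eta)\,b\cdot y .$$
Also $\mathbf 1^Tb\le(1+\eta)(\alpha+\kappa)r$. Therefore
$$\rho\le\frac{(1+\eta)^2}{1-\eta}\,c^+\cdot y\le\frac{c^+\cdot y}{1-3\eta}.\qquad∎$$

**Lemma 8 (progress).** Let $\delta_0=\delta(A_0)$. With probability at least $1-1/(100R)$, program (7) has a feasible point with $c=\mathbf 1$ and $\delta(A)\le\delta_0/2$. This point satisfies the last two constraints even with $\eta/2$ in place of $\eta$.

*Proof.* **Choice of $A$.** Let $S=(A_0A_0^T)^{1/2}$. Obtain $\tilde S$ by replacing each eigenvalue $\lambda$ of $S$ by $\min(\lambda,2)$, and put $a_i=\tilde S_{ii}\in(0,2]$.

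For $\lambda\ge2$ we have $\log(\lambda/2)\le\psi(\lambda)$. Hadamard's inequality and Lemma 5 therefore give
$$\sum_i\log a_i\ge\log\det\tilde S\ge-2\delta_0,\qquad \sum_ia_i\le r .$$
Hence $\sum_i\psi(a_i)\le2\delta_0$. Let $J=\{i:a_i\ge1/2\}$. Since $\psi(1/2)>0.19$, at most $11\delta_0$ indices lie outside $J$.

Let $D=\operatorname{diag}(\sigma_i)$, where $\sigma_i=a_i^\theta$ for $i\in J$ and $\sigma_i=e^{-1/100}$ otherwise. Then
$$\delta(D)\le(2\theta+0.11)\delta_0\le\delta_0/2,\qquad \max_i\sigma_i\le2^\theta=1+O(t^{-2}).$$
Take $A=DO\in\mathcal A$ with $O$ orthogonal. This choice does not depend on the current samples, so the vectors $Oz_j$ are again independent with law $N(0,t^{-2}I)$.

**Choice of corrections.** For one rotated sample $z$, put $x=\mathbf 1+Dz$ and $\xi_i=(-x_i)_+$. Write $z_{-i}$ for $z$ with coordinate $i$ deleted. There are three cases.

1. If $x\ge0$ and $|x-\mathbf 1|\le q$, take $w=g=0$. Then $x\in K$ by (5).

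2. Suppose some $i\in J$ satisfies $0<\xi_i\le s_0/16$, $|z_{-i}|\le s/4$, and $x_l\ge1/4$ for all $l\ne i$. Take $g=0$ and $w=(\xi_i/a_i)A_0^{-1}\tilde Se_i$. The vector $A_0w$ has $i$th coordinate $\xi_i$ and norm at most $4\xi_i\le s_0/4$. So $x+A_0w$ is nonnegative and its $i$th coordinate is zero. Its distance from $\mathbf 1$ is at most $1+s/2+s_0/4\le q$, so it lies in $K$.

3. Otherwise, take $w=0$ and $g=|x-\mathbf 1|\,\mathbf 1$. Then $x+g$ is a positive multiple of a point of $\mathbf 1+B$, so it lies in $K$.

**The covariance constraint.** Each sample in case 2 involves exactly one index. Therefore
$$\operatorname{avg}w_jw_j^T=(A_0^{-1}\tilde S)\,\Lambda\,(A_0^{-1}\tilde S)^T,$$
where $\Lambda$ is diagonal and vanishes outside $J$. For $i\in J$, the entry $\Lambda_{ii}$ is at most the sample average of $\xi_i^2/a_i^2$. Lemma 6 gives $\mathbb E\xi_i^2/a_i^2\le\kappa$. Moreover, $\|A_0^{-1}\tilde S\|=\|S^{-1}\tilde S\|\le1$.

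**The cost of case 3.** In case 3, one of the following events occurs for some $i$ and $l\ne i$. The bounds follow from the Gaussian tail bound, (6), and independence of the coordinates. Each event has probability $O(e^{-\tau t^2/2})$, with $\tau$ as shown.

| Event | $\tau$ |
|---|---|
| $\lvert x-\mathbf 1\rvert>q$ | $(1+s_0/2)^2$ |
| $x_i<0$ and $i\notin J$ | $e^{1/50}$ |
| $x_i<-s_0/16$ | $(1+s_0/16)^2$ |
| $x_i<0$ and $x_l<1/4$ | $1+9/16$ |
| $x_i<0$ and $\lvert z_{-i}\rvert>s/4$ | $1+s_0^2/64$ |

So case 3 has probability $p_3=O(r^2e^{-\tau_0t^2/2})$, where $\tau_0>1$ depends only on $q_0$. In that case $\mathbf 1^Tg\le2r|z|$. By (6), $\mathbb E(|z|-\sqrt r-2)_+\le e^{-2t^2}$. Hence
$$\mathbb E\,\mathbf 1^Tg\le2r\bigl((\sqrt r+2)p_3+e^{-2t^2}\bigr)\le\eta\kappa/4 .$$
The last step uses $\kappa=\Theta(t^{-5}e^{-t^2/2})$ and $t^2\ge C_0\log r$.

The variables $\xi_i^2/a_i^2$ for $i\in J$, and $\mathbf 1^Tg$, have variance $r^{O(1)}$. Chebyshev's inequality and a union bound now give $\Lambda\preceq(1+\eta/2)\kappa I$ and $\operatorname{avg}\mathbf 1^Tg_j\le\eta\kappa/2$ with the required probability. ∎

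In each round we find a feasible point whose objective is at most $\eta$ worse than that of the point in Lemma 8 (see §3.4). With probability at least $0.98$, every round then returns an inscribed pair with
$$\delta(A^+)\le\tfrac12\delta(A_0)+5r\eta .$$
After $R=L^{O(1)}$ rounds, $\delta\le11r\eta$. By Lemma 5, the final pair $(c,A)$, with $S=(AA^T)^{1/2}$, satisfies
$$|c-\mathbf 1|\le\varepsilon,\qquad\|S-I\|\le\varepsilon. \tag{9}$$

### 3.3 Stage 2: a separable sample from the dual cone

A *trial* draws $z\sim N(0,t^{-2}I)$ and puts $x=c+Az$. If $|z|\le1+s/2$ and $x\notin K$, it records an optimal vertex of the linear program
$$\min\{x\cdot y:\ y\in K^*,\ c\cdot y=1\}.$$
The feasible set is a polytope, because $c$ is interior to $K$.

**Lemma 9.** Assume (9). Every recorded vertex is $e_i/c_i$ for some $i$. For each $i$, a trial records $e_i/c_i$ with probability at least $e^{-t^2}/2$.

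*Proof.* Let the optimal value be $-\tau<0$, and put $x'=(x+\tau c)/(1+\tau)$. Then $x'\in K$, and the optimal solutions are the feasible $y$ with $x'\cdot y=0$. By (9),
$$|x'-\mathbf 1|\le\varepsilon+(1+\varepsilon)(1+s/2)<q .$$
So by (5), $K$ coincides with $\mathbb R_+^r$ near $x'$. Its supporting functionals at $x'$ are therefore the nonnegative vectors supported on the zero coordinates of $x'$. The optimal face thus has vertices $e_i/c_i$, for those $i$ with $x_i'=0$.

For the second claim, rotational invariance lets us replace $A$ by $S$. The symmetric set
$$U=\{\zeta:\ |\zeta|\le s/4,\ \|S\zeta\|_\infty\le\varepsilon\}$$
has probability at least $1-e^{-t^2s_0^2/128}-2re^{-t^2\varepsilon^2/8}\ge1/2$. Put $\nu=-(1+s_0/4)e_i$. Pairing $\zeta$ with $-\zeta$ in the Gaussian integral gives
$$\Pr(z\in\nu+U)\ge e^{-t^2|\nu|^2/2}\Pr(z\in U)\ge e^{-t^2}/2 .$$
On this event, $|z|\le1+s/2$ and $\|x-\mathbf 1-\nu\|_\infty<4\varepsilon$. So $x_i<0$ and all other coordinates of $x$ are positive. Only coordinate $i$ can vanish on the segment from $c$ to $x$, and the trial records $e_i/c_i$. ∎

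After $\lceil2e^{t^2}\log(100r)\rceil$ trials, all $r$ vertices have been recorded with probability at least $0.99$. Applying them to the data gives the rows of $H$ up to positive scalars. The equation $\mathbf 1^TH=\mathbf 1^T$ determines the scalars. Finally, using the original input matrix, $W=XH^T(HH^T)^{-1}$.

### 3.4 Finite precision and running time

Call a number *moderate* if it is at most $2^{L^{O(1)}}$. The numbers $N$, $1/(\eta\kappa)$, $\|W\|$ and $\|W^{-1}\|$ are moderate. So are all the $|z_j|$, except with negligible probability.

Add $(\eta\kappa/4r)\mathbf 1$ to every $g_j$ in the point of Lemma 8. Because $\mathbf 1+B\subseteq K$, the resulting point has a feasible neighbourhood of inverse-moderate radius, relative to the equation $\mathbf 1^Tc=r$. Its coordinates are moderate. We can therefore impose a moderate bounding box, and an inverse-moderate lower bound on the eigenvalues of $A$ in input coordinates, while keeping that neighbourhood feasible.

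Separation over $K$ is a linear program. The ellipsoid method [17] thus finds an exactly feasible rational point of the required quality in time $(NL)^{O(1)}$.

The slack in (8) and in Lemmas 8 and 9 allows the Gaussian samples and the numerical parameters to be represented with $L^{O(1)}$ bits. Between rounds, we round $(c^+,A^+)$ to $L^{O(1)}$ bits, preserving $\mathbf 1^Tc^+=r$. The pair stays inscribed, since Lemma 7 allows the factor $1-3\eta$ where we use $1-4\eta$, and Lemma 5 bounds the singular values of $A^+$ below by $e^{-1-\delta(A^+)}$.

The linear programs of Stage 2 are solved exactly. The total time is $e^{O(t^2)}L^{O(1)}=2^{O(r/q^2)}L^{O(1)}$. ∎

## 4. Proof of Theorem 3

We use the spherical-cap argument familiar from oracle lower bounds for radii of convex bodies [18]. A uniform unit vector in $\mathbb R^d$ has inner product at least $\tau\ge0$ with a fixed unit vector with probability at most $e^{-d\tau^2/2}$.

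The cone $\{x:\mathbf 1^Tx\ge p|x|\}$ is generated by the points $\mathbf 1+h$ with $h\perp\mathbf 1$ and $|h|\le q\sqrt r/p$. This radius is at most $\sqrt2\,q$. Fix a polyhedral cone $Q$ that contains it and is generated by points $\mathbf 1+h$ with $h\perp\mathbf 1$ and $|h|\le2q$.

Choose $W$ uniformly among orthogonal matrices fixing $\mathbf 1$. Let the columns of $X$ be the generators of $Q\cap W\mathbb R_+^r$, normalized to sum to 1. Then $H=W^{-1}X$ has margin $q$. On queries outside $Q$, the oracle returns the first violated inequality of $Q$.

Run the algorithm against the oracle for $Q$ itself. This run is independent of $W$. The real run agrees with it unless some query lies in $Q\setminus W\mathbb R_+^r$. After scaling, such a query is $\mathbf 1+h$ with $h\perp\mathbf 1$, $|h|\le2q$, and $h\cdot We_i<-1$ for some $i$. For each query, the cap bound in $\mathbf 1^\perp$ shows that this has probability at most $re^{-(r-1)/(8q^2)}$. With fewer queries than stated, the two runs differ with probability less than $1/4$.

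A unit vector within $1/2$ of $We_i$ has inner product at least $7/8$ with it. Their components in $\mathbf 1^\perp$ then have inner product at least $1/2$. So an output independent of $W$ succeeds with probability at most $re^{-(r-1)/8}<1/4$. The total success probability is less than $1/2$. ∎

Apart from its starting pair and the normalizing functional, the algorithm of Section 3 finds the facet normals solely by convex optimization over $K$ and $K^*$. In the instances above, the starting pair $(\mathbf 1,I)$ and the functional are known in advance. So $q=\Theta(\sqrt{r/\log r})$ is the threshold for polynomial time among algorithms of this kind.

## 5. Highly mixed data in the polynomial regime

**Proposition 10.** Let $1<q\le\sqrt r/5$ and $d\ge1$. There is $n_0=r^{O(1)}e^{O(dq^2/r)}$ with the following property. Suppose $H$ includes $n_0$ independent columns, each the average of $d$ independent uniformly chosen standard basis vectors. Then with probability at least $0.99$, $H$ has margin $q$, however its other columns are chosen.

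*Proof.* Suppose $y\cdot x<0$ for some $x\in\mathcal C_p$, normalized so that $\mathbf 1^Tx=r$. Then $|x-\mathbf 1|\le2q$. Change each coordinate $x_i<r^{-1/2}$ to $r^{-1/2}$ if $y_i<0$, and to $0$ otherwise. The result $x'$ has $y\cdot x'<0$ and $|x'-\mathbf 1|\le3q$. The probability vector $\pi=x'/\mathbf 1^Tx'$ has nonzero entries at least $1/(2r^{3/2})$, and
$$r|\pi|^2\le\frac r{r-9q^2}\le e^{18q^2/r}.$$

Draw $i_1,\dots,i_d$ independently from $\pi$. The sum $\sum_ly_{i_l}$ has negative mean. Let $Z$ be its centred version. The lower bound on the atoms gives $\mathbb EZ^4\le5r^{3/2}(\mathbb EZ^2)^2$. If $Z\not\equiv0$, then Cauchy–Schwarz and Hölder give
$$\Pr(Z\le0)\ge\frac{(\mathbb E|Z|)^2}{4\,\mathbb EZ^2}\ge\frac{(\mathbb EZ^2)^2}{4\,\mathbb EZ^4}\ge\frac1{20r^{3/2}} .$$
The final bound is trivial if $Z\equiv0$.

The density of $\pi^{\otimes d}$ with respect to the uniform law has second moment $(r|\pi|^2)^d$. By Cauchy–Schwarz, a random column $h$ therefore has $y\cdot h<0$ with probability at least
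$$\varepsilon_0=\frac{e^{-18dq^2/r}}{400r^3}.$$
By the $\varepsilon$-net theorem [19], $O((r/\varepsilon_0)\log(1/\varepsilon_0))$ samples meet every half-space of probability at least $\varepsilon_0$, with probability at least $0.99$. Then no $y$ separates a point of $\mathcal C_p$ from $\operatorname{cone}(H)$. ∎

For example, take $d=\lceil\log^2r\rceil$ and $q^2=r/(25\log r)$, with $r$ large. Polynomially many such columns suffice, and with high probability all their entries are $O(1/\log^2r)$. Theorem 2 recovers the factors in polynomial time, even after an adversary adds arbitrary further mixtures.

## 6. Scope

These results concern exact factorizations, and we have not optimized the polynomial in Theorem 2. The instances of Theorem 1 have margin tending to 1. For margins between a fixed constant and $o(\sqrt{r/\log r})$, our lower bound holds only in the oracle model.
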